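\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H_s}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}

\begin{document}

\title[The exact range in weighted Leibniz-type rules]{Coifman--Meyer multipliers: the exact range of smoothness in weighted Leibniz-type rules}
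\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The range of smoothness in which Coifman--Meyer multiplier operators obey Leibniz-type rules in Triebel--Lizorkin spaces is determined, endpoints included, for every pair of $A_\infty$ weights. The threshold is an index $s_p(w)$ that measures the growth of dyadic averages in $L^p(w)$. It never exceeds the threshold of Naibo and Thomson and can be smaller by a factor equal to the dimension. For positive smoothness, the fine index $q$ matters only when the smoothness and the order of the multiplier add up to zero. Corresponding results in Besov spaces, a necessary and sufficient condition for the Kato--Ponce inequality with Muckenhoupt weights, and scattering estimates without frequency restrictions are also obtained.
\end{abstract}

\maketitle

\section{Introduction}

Let $D^s$ be the Fourier multiplier on $\rn$ with symbol $|\xi|^s$. The Kato--Ponce inequality, or fractional Leibniz rule, is the estimate
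\begin{equation}\label{eq:KP}
\norm{D^s(fg)}{L^p(w)}\lesssim \norm{D^sf}{L^{p_1}(w_1)}\norm{g}{L^{p_2}(w_2)}+\norm{f}{L^{p_1}(w_1)}\norm{D^sg}{L^{p_2}(w_2)},
\end{equation}
where $1/p=1/p_1+1/p_2$ and $w=w_1^{p/p_1}w_2^{p/p_2}$. Its unweighted form arose in the study of fluid and dispersive equations (Kato--Ponce~\cite{KP}, Christ--Weinstein~\cite{CW}, Kenig--Ponce--Vega~\cite{KPV}). For $1<p_1,p_2<\infty$ and $s>0$, that form holds exactly when $s>\tau_p:=n(1/p-1)_+$ or $s\in2\mathbb N$ (Grafakos--Oh~\cite{GO}, Muscalu--Schlag~\cite{MS}).

More generally, the product can be replaced by
\[
T_\sigma(f,g)(x)=\int_{\mathbb R^{2n}}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
\]
For Coifman--Meyer multipliers $\sigma$ and $w_1,w_2\in A_\infty$, Naibo--Thomson~\cite[Theorem 2.1]{NT} proved Leibniz-type rules in the Besov spaces $\dot B^s_{p,q}(w)$ for $s>\tau_p(w)$ and in the Triebel--Lizorkin spaces $\dot F^s_{p,q}(w)$ for $s>\tau_{p,q}(w)$, where
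\[
\tau_p(w)=n\Big(\frac{\tau_w}{p}-1\Big)_+,\qquad \tau_{p,q}(w)=\max\Big\{\tau_p(w),\,n\Big(\frac1q-1\Big)\Big\},
\]
and $\tau_w=\inf\{\tau>1:w\in A_\tau\}$. T.~A.~Bui~\cite{Bui} extended these rules to four weights and to spaces of homogeneous type, with the same thresholds. Hale--Naibo~\cite{HN} treated quasi-Banach function spaces. Douglas--Grafakos~\cite{DG} and Douglas~\cite{Do} treated several factors and multiple weights; as far as we know, $\tau_p(w)$ has remained the best threshold for general Muckenhoupt weights.

Some dependence on the weight is unavoidable. Inequality \eqref{eq:KP} was stated in Cruz-Uribe--Naibo~\cite{CN} for $w_i\in A_{p_i}$ and all $s>\tau_p$, but Oh--Wu~\cite[Section 3]{OW} observed that it fails for weights growing like $|x|^a$ when $0<s\le (n+a)/p-n$ and $s\notin2\mathbb N$. They also found the exact range of the inhomogeneous inequality for the weights $(1+|x|^2)^{a/2}$, $a\geq0$.

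In this article we find the exact range for every choice of weights. The number $\tau_p(w)$ is replaced by an index $s_p(w)\le\tau_p(w)$, and the restriction involving $q$ is removed except in one resonant case, where it is shown to be necessary (Theorems~\ref{thm:suff} and~\ref{thm:nec}). The same index characterizes \eqref{eq:KP} (Theorem~\ref{thm:KP}).

As in \cite{NT}, we start from paraproducts and Nikol'skij representations. The new step is to show that the interaction of two high frequencies is governed, from above and from below, by one positive dyadic operator. Its analysis borrows four known ideas: good-$\lambda$ inequalities (Burkholder--Gundy~\cite{BG}, Muckenhoupt--Wheeden~\cite{MW}), Oru's interpolation inequality (see Brezis--Mironescu~\cite{BM}), the stability argument of Datko~\cite{Da}, and the random examples of Christ--Seeger~\cite{CS}. Our test functions elaborate on those of \cite{GO,OW}. For $p\le1$ the index reduces to the doubling dimension of the weight, whose role in almost diagonal estimates is known from Bownik--Ho~\cite{BH} and Bu--Hyt\"onen--Yang--Yuan~\cite{BHYY}.

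Section~\ref{sec:results} contains the statements and Section~\ref{sec:prelim} the tools. The two main theorems are proved in Section~\ref{sec:proofs} and the remaining ones in Section~\ref{sec:appl}. Appendix~\ref{sec:app} contains the dyadic estimates behind the Nikol'skij representation.

\section{Main results and applications}\label{sec:results}

We write $\Ss$ for the Schwartz class and $\Ss_0$ for its subspace of functions all of whose moments vanish. The letter $\dot A$ stands for $\dot F$ or $\dot B$, and $H^p(w)$ is the weighted Hardy space, read as $L^\infty$ if $p=\infty$. Definitions are recalled in Section~\ref{sec:prelim}.

For a dyadic cube $Q$, let $\ch_l(Q)$ be the set of its $2^{ln}$ dyadic subcubes of side $2^{-l}\ell(Q)$. For $w\in A_\infty$ and $0<p<\infty$ define
\begin{equation}\label{eq:index}
K_l(p,w)=\sup_Q\bigg\|\Big\{2^{-ln}\Big(\frac{w(Q)}{w(R)}\Big)^{1/p}\Big\}_{R\in\ch_l(Q)}\bigg\|_{\ell^{p'}},\qquad
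s_p(w)=\lim_{l\to\infty}\frac{\log_2K_l(p,w)}{l},
\end{equation}
where $p'=\infty$ if $p\le1$. By Lemma~\ref{lem:index}, the limit exists and $\tau_p\le s_p(w)\le\tau_p(w)$.

\subsection{Sharp weighted Leibniz-type rules for Coifman--Meyer multiplier operators}

A Coifman--Meyer multiplier of order $m\in\mathbb R$ is a smooth function $\sigma$ on $\mathbb R^{2n}\setminus\{0\}$ with $|\partial^\mu\sigma(\xi,\eta)|\le C_\mu(|\xi|+|\eta|)^{m-|\mu|}$ for all multi-indices $\mu$. Throughout, $0<p<\infty$, $0<q\le\infty$, $0<p_i\le\infty$ and $w_i\in A_\infty$ for $1\le i\le4$, with
\[
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4},\qquad w=w_1^{p/p_1}w_2^{p/p_2}=w_3^{p/p_3}w_4^{p/p_4},
\]
and $p_1,p_4<\infty$ if $\dot A=\dot F$. We study the estimate
\begin{equation}\label{eq:L}
\norm{T_\sigma(f,g)}{\dot A^s_{p,q}(w)}\lesssim\norm{f}{\dot A^{s+m}_{p_1,q}(w_1)}\norm{g}{H^{p_2}(w_2)}+\norm{f}{H^{p_3}(w_3)}\norm{g}{\dot A^{s+m}_{p_4,q}(w_4)}
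\end{equation}
for $f,g\in\Ss_0$. We say that \emph{the rule holds} if \eqref{eq:L} is true for every Coifman--Meyer multiplier of order $m$. The data are \emph{matching} if $(p_3,p_4,w_3,w_4)=(p_1,p_2,w_1,w_2)$, as in the principal estimates of \cite{NT}.

\begin{theorem}\label{thm:suff}
Let $s>s_p(w)$. If $\dot A=\dot F$ and $s+m=0$, assume also that $s>n(1/q-1)$. Then the rule holds.
\end{theorem}

The next theorem shows that these conditions cannot be relaxed.

\begin{theorem}\label{thm:nec}
\begin{enumerate}[(i)]
\item For matching data, $\dot A=\dot F$ and $s\in\mathbb R$, the rule holds if and only if one of the following is true:
\begin{enumerate}[(a)]
\item $s>s_p(w)$ and $s+m\ne0$;
\item $s=-m>\max\{s_p(w),\,n(1/q-1)\}$;
\item $s=0$, $p>1$, $w\in A_p$, and either $q=2$, or $q>2$ and $m\ne0$.
\end{enumerate}
\item Consider matching data, $\dot A=\dot B$ and $s>0$. If $q<\infty$, the rule holds if and only if $s>s_p(w)$. If $q=\infty$ and $s+m\neq0$, it holds if and only if $\sup_l2^{-ls}K_l(p,w)<\infty$.
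\item For arbitrary data and $s>0$, the rule implies $s\ge s_p(w)$.
\end{enumerate}
When $m=0$ and $s>0$, the necessary conditions already follow from \eqref{eq:L} for the product $fg$.
\end{theorem}

In Lebesgue spaces we obtain the following. The class $A_{(p_1,p_2)}$ of \cite{LOPTT} consists of the pairs $(w_1,w_2)$ with $\sup_Q\langle w\rangle_Q^{1/p}\prod_{i=1}^2\langle w_i^{1-p_i'}\rangle_Q^{1/p_i'}<\infty$, where $\langle\cdot\rangle_Q$ is the average over the cube $Q$. It contains $A_{p_1}\times A_{p_2}$.

\begin{theorem}\label{thm:KP}
Let $1<p_1,p_2<\infty$, $w_1\in A_{p_1}$, $w_2\in A_{p_2}$, $s>0$ and $s\notin2\mathbb N$. Then \eqref{eq:KP} holds for all $f,g\in\Ss$ if and only if $s>s_p(w)$. The condition $s>s_p(w)$ is sufficient for every $(w_1,w_2)\in A_{(p_1,p_2)}$, even with the $H^p(w)$ norm on the left-hand side.
\end{theorem}

\begin{remark}
We compare these results with those of \cite{NT,Bui}.
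\begin{enumerate}[$\bullet$]
\item If $p\le1$, then \eqref{eq:index} gives $s_p(w)=d_w/p-n$. Here $d_w\le n\tau_w$ is the infimum of the numbers $d$ such that $w(\lambda B)\lesssim\lambda^dw(B)$ for all balls $B$ and $\lambda\ge1$.
\item For $w=|x|^a$ with $a\ge0$, the single term $Q=[0,1)^n$, $R=[0,2^{-l})^n$ shows that $s_p(w)=\tau_p(w)=((n+a)/p-n)_+$. This agrees with the counterexample in \cite{OW}.
\item If $w$ depends only on $x_1$ and $p\ge1$, then $K_l(p,w)$ is the same as in dimension one. Thus for $w=|x_1|^a$ with $a\geq0$,
\[
s_p(w)=\Big(\frac{1+a}p-1\Big)_+=\frac{\tau_p(w)}{n}.
\]
For instance, if $p_1=p_2=2$ and $w_1=w_2=|x_1|^a$ with $0<a<1$, then \eqref{eq:KP} holds exactly for $s>a$, while \cite{NT} requires $s>na$.
\item If $s+m\ne0$, the term $n(1/q-1)$ in $\tau_{p,q}(w)$ disappears. This is a gain even for $w\equiv1$, when $q<\min(p,1)$. See \cite[Chapter 4]{RS} for related results on unweighted products.
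\end{enumerate}
\end{remark}

\begin{remark}
Theorem~\ref{thm:nec}(i) is a complete classification. For Besov spaces we do not treat $s\le0$, nor the single point $q=\infty$, $s=-m=s_p(w)$. For non-matching data we claim no necessary condition beyond (iii).
\end{remark}

\subsection{Sharp weighted Leibniz-type rules for inhomogeneous multiplier operators}

Inhomogeneous multipliers are defined with $1+|\xi|+|\eta|$ in place of $|\xi|+|\eta|$. Let $K^{\rm loc}_l(p,w)$ and $s_p^{\rm loc}(w)$ be given by \eqref{eq:index} with the supremum restricted to $\ell(Q)\le1$.

\begin{theorem}\label{thm:inh}
For $s>0$, Theorems~\ref{thm:suff} and~\ref{thm:nec} remain true for inhomogeneous multipliers and $f,g\in\Ss$, if $\dot A$, $H^{p_i}$, $K_l$ and $s_p$ are replaced by the inhomogeneous spaces $A$, the local Hardy spaces $h^{p_i}$, $K_l^{\rm loc}$ and $s_p^{\rm loc}$.
\end{theorem}

For example, $w=(1+|x|^2)^{a/2}$ has $s_p^{\rm loc}(w)=\tau_p$ for all $a\ge0$, in agreement with \cite{OW}, although $\tau_p(w)\to\infty$ as $a\to\infty$.

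\subsection{Applications to scattering of solutions to systems of PDEs}

For $\gamma>0$ and $f,g\in\Ss_0$, consider the system
\[
\partial_tz=z_1z_2,\qquad\partial_tz_1+D^\gamma z_1=\partial_tz_2+D^\gamma z_2=0,\qquad (z,z_1,z_2)|_{t=0}=(0,f,g).
\]
As shown in \cite[Section 5]{NT}, $z(t)$ converges in $\Ss'$, as $t\to\infty$, to $z_\infty=T_\sigma(f,g)$ with $\sigma=(|\xi|^\gamma+|\eta|^\gamma)^{-1}$. Unless $\gamma$ is even or large, the estimates for $z_\infty$ in \cite{NT} require $|\xi|\approx|\eta|$ on the support of $\widehat f(\xi)\widehat g(\eta)$. This restriction is not needed.

\begin{theorem}\label{thm:scat}
For every $\gamma>0$ and all $f,g\in\Ss_0$, under the hypotheses of Theorem~\ref{thm:suff} with $m=-\gamma$, the limit $z_\infty=T_\sigma(f,g)$ satisfies \eqref{eq:L}.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We use the following standard properties of a weight $v\in A_\tau$ (see \cite[Chapter 7]{Gr}). There is $\varepsilon>0$ such that $v\in L^{1+\varepsilon}_{\rm loc}$ and
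\begin{equation}\label{eq:Ainf}
\Big(\frac{|E|}{|Q|}\Big)^\tau\lesssim\frac{v(E)}{v(Q)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^\varepsilon\qquad\text{for cubes $Q$ and } E\subset Q;
\end{equation}
moreover $\langle v\rangle_Q\lesssim\exp\langle\log v\rangle_Q$. By the inequalities of H\"older and Jensen, it follows that $w\in A_\infty$ and
\begin{equation}\label{eq:RH}
w(Q)^{1/p}\approx w_1(Q)^{1/p_1}w_2(Q)^{1/p_2}\approx w_3(Q)^{1/p_3}w_4(Q)^{1/p_4}.
\end{equation}

For sequences of functions indexed by $\Z$, put $X=L^p(w;\ell^q)$ if $\dot A=\dot F$ and $X=\ell^q(L^p(w))$ if $\dot A=\dot B$. Define $X_i$ likewise with $p_i,w_i$. The quantity $\|\cdot\|_X^{\min(p,q,1)}$ is subadditive and invariant under shifts of the index. Hence
\begin{equation}\label{eq:conv}
\Big\|\Big\{\sum_{l\ge0}2^{-l\delta}|c_{k+l}|\Big\}_k\Big\|_X\lesssim\norm{c}{X}\qquad(\delta>0).
\end{equation}
Let $\M$ be the Hardy--Littlewood maximal operator and $\M_rh=(\M|h|^r)^{1/r}$. Fix $r_0>0$ smaller than $1$, $q$, $p/\tau_w$ and all $p_i/\tau_{w_i}$, and set $N=n/r_0$. By the weighted Fefferman--Stein inequality \cite{AJ}, $\M_{r_0}$ acts boundedly, term by term, on $X$ and $X_i$, also when $q$ is replaced by $2$ or $\infty$.

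\subsection{Weighted Triebel--Lizorkin, Besov and Hardy spaces}

Fix $\Phi\in\Ss$ with $\widehat\Phi$ radial and nonnegative, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\widehat\Psi=\widehat\Phi-\widehat\Phi(2\,\cdot)$, $\Phi_j=2^{jn}\Phi(2^j\cdot)$, $\Psi_j=2^{jn}\Psi(2^j\cdot)$, $S_jh=\Phi_j*h$ and $\Delta_jh=\Psi_j*h$. Then
\[
\norm{h}{\dot A^s_{p,q}(w)}=\norm{\{2^{js}\Delta_jh\}}{X},\qquad
\norm{h}{H^p(w)}=\Big\|\sup_{t>0}|t^{-n}\Phi(\cdot/t)*h|\Big\|_{L^p(w)}.
\]
One has $\norm{D^sh}{H^p(w)}\approx\norm{h}{\dot F^s_{p,2}(w)}$, and $H^p(w)=L^p(w)$ if $p>1$ and $w\in A_p$; see \cite{Qui} and \cite[Section 3.1]{NT}. We apply these facts only to Lebesgue functions that are the sums of their Littlewood--Paley series, so polynomials play no role.

The support of $\widehat h$ is called the spectrum of $h$. Put
\[
h^{[j]}(x)=\sup_y\frac{|h(x-y)|}{(1+2^j|y|)^{N}}.
\]
Peetre's inequality \cite[Theorem 1.3.1]{Tr} states that
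\begin{equation}\label{eq:Peetre}
h^{[j]}\lesssim\M_{r_0}h\qquad\text{if the spectrum of $h$ lies in }\{|\xi|\le2^{j+4}\}.
\end{equation}

\subsection{Dyadic averages and the index $s_p(w)$}

Let $\D_j$ be the family of dyadic cubes of side $2^{-j}$, and let $x_Q$ be the lower corner of $Q$. Let $\E_j$ be the operator of averaging over the cubes of $\D_j$. We write $\V_j$ for the set of nonnegative functions $u$ that take a constant value $u_Q$ on each $Q\in\D_j$. For such $u$ we have $u_Q\lesssim(1+2^j|x-x_Q|)^{N}\M_{r_0}u(x)$, and therefore
\begin{equation}\label{eq:step}
\sum_{Q\in\D_j}u_Q(1+2^j|x-x_Q|)^{-N-n-1}\lesssim\M_{r_0}u(x).
\end{equation}

\begin{lemma}\label{lem:index}
The number $K_l=K_l(p,w)$ is the least constant in each of the inequalities
\begin{equation}\label{eq:Kl}
\langle u\rangle_Q\le K_l\Big(\frac1{w(Q)}\int_Qu^pw\Big)^{1/p},\qquad\norm{\E_ku}{L^p(w)}\le K_l\norm{u}{L^p(w)},
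\end{equation}
where $k\in\Z$, $Q\in\D_k$ and $u\in\V_{k+l}$. The limit in \eqref{eq:index} exists, $\tau_p\le s_p(w)\le\tau_p(w)$, and
\begin{equation}\label{eq:cont}
s_r(w)\le s_p(w)+n\tau_w\Big(\frac1r-\frac1p\Big)\qquad(0<r<p).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is the duality between $\ell^p$ and $\ell^{p'}$. It is equivalent to the second, by summing over $Q$ in one direction and localizing in the other. The second gives $K_{l+l'}\le K_lK_{l'}$, so the limit exists. Taking $u=1$ gives $K_l\ge1$. Some $R\in\ch_l(Q)$ has $w(R)\le2^{-ln}w(Q)$, so also $K_l\ge2^{ln(1/p-1)}$.

Let $\tau>\tau_w$, and take norms on $Q$ with respect to $w\,dx/w(Q)$. By \eqref{eq:Ainf}, $\|u\|_\infty\lesssim2^{ln\tau/r}\|u\|_r$. Hence $\|u\|_p\lesssim2^{ln\tau(1/r-1/p)}\|u\|_r$, which gives \eqref{eq:cont}. If $\tau>\max(p,\tau_w)$, the $A_\tau$ condition gives $s_\tau(w)=0$, so $s_p(w)\le n\tau_w(1/p-1/\tau)$. Letting $\tau$ decrease to $\max(p,\tau_w)$ yields $s_p(w)\le\tau_p(w)$.
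\end{proof}

\subsection{Nikol'skij representations with the sharp index}

For a sequence $b=\{b_j\}$ of nonnegative functions define
\[
(\Hs b)_k=\sum_{l\ge0}2^{-ls}\,\E_kb_{k+l}.
\]
We call $b$ \emph{adapted} if $b_j\in\V_j$ for all $j$, and \emph{regular} if $b_j(y)\le(1+2^j|x-y|)^{2N}b_j(x)$ for all $j,x,y$. Sequences of the form $\{h_j^{[j]}\}$, and termwise products of two of them, are regular. For regular $b$,
\begin{equation}\label{eq:reg}
\E_jb_j\approx b_j,\qquad\E_kb_{k+l}\lesssim2^{2Nl}b_{k+l}\quad(l\ge0),\qquad|\Psi_k|*b_j\lesssim b_j\quad(j\le k).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $U_j$ have spectrum in $\{|\xi|\le2^{j+4}\}$ and let $\sum_jU_j$ converge uniformly. If $2^{js}|U_j|\lesssim b_j$ with $b$ regular, then $\|\sum_jU_j\|_{\dot A^s_{p,q}(w)}\lesssim\norm{\Hs b}{X}$.
\end{lemma}

\begin{proof}
Let $B_k=\sum_{l\ge0}2^{-ls}b_{k+l}$, so that $\E_kB_k=(\Hs b)_k$. Since $\Delta_kU_j=0$ for $j\le k-5$, \eqref{eq:reg} gives
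\[
2^{ks}\Big|\Delta_k\sum_jU_j\Big|\lesssim\sum_{j=k-4}^{k-1}b_j+|\Psi_k|*B_k .
\]
Here $b_j\lesssim(\Hs b)_j$. Splitting the convolution over the cubes of $\D_k$ and using \eqref{eq:step}, we get $|\Psi_k|*B_k\lesssim\M_{r_0}((\Hs b)_k)$. The Fefferman--Stein inequality completes the proof.
\end{proof}

The next two results are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:goodlambda}
If $0<q<\infty$, $s>n(1/q-1)_+$ and $u$ is adapted, then
\[
\norm{\Hs u}{L^p(w;\ell^q)}\lesssim\norm{u}{L^p(w;\ell^q)}+\norm{\Hs u}{L^p(w;\ell^\infty)}.
\]
\end{lemma}

\begin{proposition}\label{prop:dyadic}
Let $s>s_p(w)$ and let $b$ be regular. Then:
\begin{enumerate}[(a)]
\item $\norm{\Hs b}{\ell^q(L^p(w))}\lesssim\norm{b}{\ell^q(L^p(w))}$;
\item $\norm{\Hs b}{L^p(w;\ell^q)}\lesssim\norm{b}{L^p(w;\ell^q)}$ if $s>n(1/q-1)$;
\item $\norm{\Hs b}{L^p(w;\ell^q)}\lesssim\norm{b}{L^p(w;\ell^r)}$ for some $r>0$ independent of $b$.
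\end{enumerate}
\end{proposition}

Take $b_j=2^{js}U_j^{[j]}$ in Lemma~\ref{lem:upper} and use (b) and \eqref{eq:Peetre}. This sharpens the Nikol'skij estimate of \cite{NT}: for any $w\in A_\infty$ and $U_j$ as in that lemma,
\begin{equation}\label{eq:Nik}
\Big\|\sum_jU_j\Big\|_{\dot F^s_{p,q}(w)}\lesssim\norm{\{2^{js}U_j\}}{L^p(w;\ell^q)}\qquad\text{if }s>\max\{s_p(w),\,n(1/q-1)\}.
\end{equation}

\subsection{Decomposition of Coifman--Meyer multiplier operators}\label{sec:decomp}

For $f,g\in\Ss_0$ let $\widetilde\Delta_j=S_{j+2}-S_{j-3}$ and write $T_\sigma(f,g)=\sum_j(V_j+V_j'+U_j)$, where
\[
V_j=T_\sigma(\Delta_jf,S_{j-3}g),\qquad V_j'=T_\sigma(S_{j-3}f,\Delta_jg),\qquad U_j=T_\sigma(\Delta_jf,\widetilde\Delta_jg).
\]
The series converge uniformly because $\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)$ is integrable. The spectra of $V_j$ and $V_j'$ lie in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, and that of $U_j$ lies in $\{|\xi|\le2^{j+4}\}$. Put
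\[
f_j^*=(\Delta_jf)^{[j]},\quad g_j^*=(\widetilde\Delta_jg)^{[j]},\quad\ff=\sup_j(S_jf)^{[j]},\quad\fg=\sup_j(S_jg)^{[j]}.
\]
Then $f_j^*\lesssim\ff$ and $g_j^*\lesssim\fg$. By \eqref{eq:Peetre}, $\fg\lesssim\M_{r_0}(\sup_j|S_jg|)$, and likewise for $\ff$, so
\begin{equation}\label{eq:Hardy}
\norm{\ff}{L^{p_i}(w_i)}\lesssim\norm{f}{H^{p_i}(w_i)},\qquad\norm{\fg}{L^{p_i}(w_i)}\lesssim\norm{g}{H^{p_i}(w_i)}.
\end{equation}
In each of $V_j,V_j',U_j$ we may multiply $\sigma$ by a smooth cutoff to $|\xi|+|\eta|\approx2^j$. Integration by parts bounds the kernel of the truncated symbol by a constant times
\[
2^{j(m+2n)}(1+2^j|y|)^{-N-n-1}(1+2^j|y'|)^{-N-n-1}.
\]
Consequently
\begin{equation}\label{eq:pieces}
|V_j|\lesssim2^{jm}f_j^*\,\fg,\qquad|V_j'|\lesssim2^{jm}\,\ff\,(\Delta_jg)^{[j]},\qquad|U_j|\lesssim2^{jm}f_j^*g_j^*.
\end{equation}

\section{Proofs of Theorems \ref{thm:suff} and \ref{thm:nec}}\label{sec:proofs}

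Set $\nu=s+m$ and let $\mathcal R$ be the right-hand side of \eqref{eq:L}. We use the following elementary bound, which underlies Oru's inequality: for $\nu\ne0$, $r>0$ and $P,P'\ge0$,
\begin{equation}\label{eq:Oru}
\Big(\sum_j\min(2^{j\nu}P,\,2^{-j\nu}P')^r\Big)^{1/r}\lesssim(PP')^{1/2}.
\end{equation}
It follows by splitting the sum where the two terms are equal.

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
We have $\Delta_kV_j=0$ for $|j-k|>3$, and $|\Delta_kV_j|\lesssim V_j^{[j]}$ otherwise. Hence \eqref{eq:Peetre}, \eqref{eq:pieces}, H\"older's inequality and \eqref{eq:Hardy} give, for every real $s$,
\begin{equation}\label{eq:lowhigh}
\Big\|\sum_jV_j\Big\|_{\dot A^s_{p,q}(w)}\lesssim\norm{\{2^{js}V_j\}}{X}\lesssim\norm{\{2^{j\nu}f_j^*\}}{X_1}\norm{\fg}{L^{p_2}(w_2)}\lesssim\mathcal R.
\end{equation}
The sum of the $V_j'$ is treated symmetrically.

Let $b_j=2^{j\nu}f_j^*g_j^*$. This sequence is regular and $2^{js}|U_j|\lesssim b_j$. By Lemma~\ref{lem:upper}, it remains to prove $\norm{\Hs b}{X}\lesssim\mathcal R$. As in \eqref{eq:lowhigh}, $\norm bX\lesssim\mathcal R$. Thus Proposition~\ref{prop:dyadic}(a) settles the Besov case, and Proposition~\ref{prop:dyadic}(b) settles the Triebel--Lizorkin case with $\nu=0$.

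Now let $\dot A=\dot F$ and $\nu\ne0$. Put $\ff_\nu=\sup_j2^{j\nu}f_j^*$ and $\fg_\nu=\sup_j2^{j\nu}g_j^*$. Then $b_j\lesssim\min(2^{j\nu}\ff\,\fg,\,2^{-j\nu}\ff_\nu\fg_\nu)$. For every $r>0$, \eqref{eq:Oru} gives the pointwise bound
\[
\norm{b}{\ell^r}\lesssim(\ff_\nu\,\fg)^{1/2}(\ff\,\fg_\nu)^{1/2}\le\ff_\nu\,\fg+\ff\,\fg_\nu .
\]
By \eqref{eq:Peetre}, $\norm{\ff_\nu}{L^{p_1}(w_1)}\lesssim\norm f{\dot F^\nu_{p_1,q}(w_1)}$ and $\norm{\fg_\nu}{L^{p_4}(w_4)}\lesssim\norm g{\dot F^\nu_{p_4,q}(w_4)}$. Therefore
\begin{equation}\label{eq:allr}
\norm{b}{L^p(w;\ell^r)}\lesssim\mathcal R\qquad\text{for every }r>0,
\end{equation}
and Proposition~\ref{prop:dyadic}(c) finishes the proof.
\end{proof}

For the converse we need two lemmas. The first reverses Lemma~\ref{lem:upper} for nonnegative summands. Fix $\phi\in\Ss$ with spectrum in $\{|\xi|\le1/10\}$, such that $\phi\ge0$ everywhere and $\phi\ge1$ on $[-1,1]^n$.

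\begin{lemma}\label{lem:lower}
Let $s>0$. Let $W_j$ be nonnegative Schwartz functions with spectra in $\{|\xi|\le2^j\}$, all but finitely many equal to zero, and let $W=\sum_jW_j$. Then
\[
\norm{\Hs\{2^{js}W_j\}}{X}\lesssim\norm{W}{\dot A^s_{p,q}(w)}+\norm{\{2^{js}W_j\}}{X}.
\]
\end{lemma}

\begin{proof}
Let $Y_k=\sum_{j\ge k}W_j$. Since $S_kW_j=W_j$ for $j<k$, we have
\[
S_kY_k=S_kW-(W-Y_k)=Y_k-\sum_{j>k}\Delta_jW .
\]
By \eqref{eq:conv}, $\norm{\{2^{ks}S_kY_k\}}{X}$ is bounded by the right-hand side of the claim. Let $\phi_k=2^{kn}\phi(2^k\cdot)$. Positivity and \eqref{eq:Peetre} give
\[
(\Hs\{2^{js}W_j\})_k=2^{ks}\E_kY_k\le2^{ks}\phi_k*Y_k=2^{ks}\phi_k*S_kY_k\lesssim\M_{r_0}(2^{ks}S_kY_k).
\]
Now apply the Fefferman--Stein inequality.
\end{proof}

\begin{lemma}\label{lem:dyadicnec}
Let $s>0$.
\begin{enumerate}[(a)]
\item Suppose that, for all $j$ and all $u\in\V_j$ with bounded support,
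\begin{equation}\label{eq:test}
\norm{\{2^{-ls}\E_{j-l}u\}_{l\ge0}}{X}\lesssim\norm{u}{L^p(w)}.
\end{equation}
Then $K_l(p,w)\lesssim2^{ls}$. Moreover $s>s_p(w)$, unless $X=\ell^\infty(L^p(w))$.
\item Suppose that $s\le n(1/q-1)$. Then there are finite adapted sequences $u^L$, $L\in\mathbb N$, of indicator functions of subsets of $[0,1)^n$, such that $\norm{\Hs u^L}{L^p(w;\ell^q)}\to\infty$, while $\sup_L\norm{u^L}{L^\rho(v;\ell^r)}<\infty$ for all $0<\rho,r<\infty$ and $v\in A_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first assertion follows from Lemma~\ref{lem:index} by keeping one term in \eqref{eq:test}. For the second, we claim that there are $0<\rho<\infty$ and $C>1$ such that
\begin{equation}\label{eq:Datko}
\mathcal N_j(u):=\sum_{l\ge0}2^{-ls\rho}\norm{\E_{j-l}u}{L^p(w)}^\rho\le C\norm u{L^p(w)}^\rho .
\end{equation}
If $X=\ell^q(L^p(w))$ with $q<\infty$, take $\rho=q$. If $X=L^p(w;\ell^q)$, then \eqref{eq:test} also holds with $q=\infty$, and we take $\rho=p$. For $p\ge1$, \eqref{eq:Datko} then follows from Lemma~\ref{lem:goodlambda} with $q=p$, applied to the sequence whose only nonzero term is $u$.

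For $p<1$, let $R\in\D_j$ and let $R^l$ be its ancestor in $\D_{j-l}$. Then $\E_{j-l}\one_R=2^{-ln}\one_{R^l}$. The sets $R^l\setminus R^{l-1}$ are disjoint and have $w$-measure comparable to $w(R^l)$, by \eqref{eq:Ainf}. So \eqref{eq:test} gives $\sum_l2^{-l(s+n)p}w(R^l)\lesssim w(R)$, which is \eqref{eq:Datko} for $u=\one_R$. The general case follows because $\|\cdot\|_{L^p(w)}^p$ is subadditive.

Since $\mathcal N_j(u)=\norm u{L^p(w)}^\rho+2^{-s\rho}\mathcal N_{j-1}(\E_{j-1}u)$, \eqref{eq:Datko} implies
\[
2^{-s\rho}\mathcal N_{j-1}(\E_{j-1}u)\le(1-1/C)\,\mathcal N_j(u).
\]
Iterating, we get $2^{-ls\rho}K_l(p,w)^\rho\le C(1-1/C)^l$. Hence $s_p(w)<s$.

(b) Let $J=2^{Ln}$. For $1\le i\le J$ and $0\le l<L$ put
\[
E_{i,l}=\{x\in[0,1)^n:\ 2^{(i-1)L}x\in\Z^n+[0,2^{l-L})^n\}.
\]
Then $|E_{i,l}|=2^{ln}/J$. Sets with different $i$ depend on disjoint blocks of binary digits, so they are independent in $[0,1)^n$. Let $u^L_{iL}=\one_{E_{i,0}}$, and let the other terms be zero. By independence,
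\[
\int_{[0,1)^n}\exp\Big(\sum_i\one_{E_{i,0}}\Big)=\Big(1+\frac{e-1}J\Big)^J\le e^{e-1}.
\]
As $v\in L^{1+\varepsilon}_{\rm loc}$, H\"older's inequality gives the uniform bounds for $u^L$.

Next, $\E_{iL-l}\one_{E_{i,0}}=2^{-ln}\one_{E_{i,l}}$ and $(s+n)q\le n$. Therefore
\[
\sum_k(\Hs u^L)_k^q\ge\sum_{i=1}^JZ_i,\qquad Z_i=\sum_{l=0}^{L-1}2^{-ln}\one_{E_{i,l}}.
\]
The $Z_i$ are independent, take values in $[0,2]$ and have mean $L/J$. Their sum has mean $L$ and variance at most $2L$. For $L\ge16$, Chebyshev's inequality shows that it is at least $L/2$ on half of the unit cube. By \eqref{eq:Ainf}, $\norm{\Hs u^L}{L^p(w;\ell^q)}\gtrsim L^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
\emph{Step 1: test functions.} Let $\chi$ be smooth, equal to $1$ for $|\xi|\le1/10$ and to $0$ for $|\xi|\ge1/5$. With $\omega=(1,0,\dots,0)$, the function
\[
\sigma_m(\xi,\eta)=\sum_j2^{jm}\chi(2^{-j}\xi-\omega)\chi(2^{-j}\eta+\omega)
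\]
is a Coifman--Meyer multiplier of order $m$. Let $e_j(x)=e^{2\pi i2^jx_1}$. For $u\in\V_j$ with bounded support put $\widetilde u=\sum_{R\in\D_j}u_R\,\phi(2^j(\cdot-x_R))$. Its spectrum lies in $\{|\xi|\le2^j/10\}$, and $u\le\widetilde u\lesssim\M_{r_0}u$ by \eqref{eq:step}.

Given finite adapted sequences $\alpha,\beta$ with bounded supports, set
\begin{equation}\label{eq:fg}
f=\sum_je_j\widetilde\alpha_j,\qquad g=\sum_j\overline{e_j}\,\widetilde\beta_j,\qquad W_j=2^{jm}\widetilde\alpha_j\widetilde\beta_j .
\end{equation}
Then $f,g\in\Ss_0$ and $T_{\sigma_m}(f,g)=\sum_jW_j$. If only one index $j$ occurs and $m=0$, this equals $fg$. Also $|\Delta_kf|\lesssim\sum_{|j-k|\le1}\widetilde\alpha_j^{[j]}$. Hence
\[
\norm f{\dot A^\nu_{p_1,q}(w_1)}\lesssim\norm{\{2^{j\nu}\alpha_j\}}{X_1},\qquad\norm f{H^{p_3}(w_3)}\lesssim\norm\alpha{L^{p_3}(w_3;\ell^2)},
\]
where for $p_3=\infty$ we assume that only one index occurs. The same holds for $g$.

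Suppose that $s>0$ and that \eqref{eq:L} holds for $\sigma_m$. Apply Lemma~\ref{lem:lower}, and estimate $\norm{\{2^{js}W_j\}}X$ by H\"older's inequality. We obtain
\begin{equation}\label{eq:disc}
\norm{\Hs\{2^{j\nu}\alpha_j\beta_j\}}{X}\lesssim\norm{\{2^{j\nu}\alpha_j\}}{X_1}\norm{\beta}{L^{p_2}(w_2;\ell^2)}+\norm{\alpha}{L^{p_3}(w_3;\ell^2)}\norm{\{2^{j\nu}\beta_j\}}{X_4},
\end{equation}
provided that only one index occurs or all $p_i$ are finite.

\emph{Step 2: parts (i) and (ii) for $s>0$.} Let $u\in\V_j$ have bounded support. On the cubes $R\in\D_j$ with $u_R>0$ put
\begin{equation}\label{eq:factor}
\alpha_j=u_R^{p/p_1}\Big(\frac{w(R)}{w_1(R)}\Big)^{1/p_1},\qquad\beta_j=u_R^{p/p_2}\Big(\frac{w(R)}{w_2(R)}\Big)^{1/p_2},
\end{equation}
and let both vanish elsewhere. Then $\norm{\alpha_j}{L^{p_1}(w_1)}\norm{\beta_j}{L^{p_2}(w_2)}=\norm u{L^p(w)}$, and $\alpha_j\beta_j\approx u$ by \eqref{eq:RH}. For matching data, \eqref{eq:disc} thus gives \eqref{eq:test}, and Lemma~\ref{lem:dyadicnec}(a) yields the necessary conditions involving $s_p(w)$ and $K_l$. If $\dot A=\dot F$ and $\nu=0$, then all $p_i$ are finite, and \eqref{eq:disc} with $\alpha=\beta=u^L$ from Lemma~\ref{lem:dyadicnec}(b) rules out $s\le n(1/q-1)$.

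Sufficiency is Theorem~\ref{thm:suff}, except when $\dot A=\dot B$, $q=\infty$, $\nu\ne0$ and $K_l\lesssim2^{ls}$. In that case take $b$ as in the proof of that theorem and $r=\min(p,1)$. By \eqref{eq:Kl} and \eqref{eq:reg}, $\norm{\Hs b}X\lesssim\norm b{\ell^r(L^p(w))}$. Moreover
\[
\norm{b_j}{L^p(w)}\lesssim\min\Big(2^{j\nu}\norm f{H^{p_1}(w_1)}\norm g{H^{p_2}(w_2)},\ 2^{-j\nu}\norm f{\dot B^\nu_{p_1,\infty}(w_1)}\norm g{\dot B^\nu_{p_2,\infty}(w_2)}\Big).
\]
So \eqref{eq:Oru} gives $\norm{\Hs b}X\lesssim\mathcal R$.

\emph{Step 3: part (iii).} Fix $Q\in\D_{j-l}$. By \eqref{eq:Ainf}, $\ch_l(Q)$ splits into $O((l+1)^4)$ classes within which each $w_i(R)$ varies by at most a factor $2$. Let $E$ be one cube of $\ch_l(Q)$ or the union of one class. Then \eqref{eq:RH} holds with $E$ in place of $Q$. So \eqref{eq:disc} with $\alpha_j=\beta_j=\one_E$ gives
\[
\frac{|E|}{|Q|}\Big(\frac{w(Q)}{w(E)}\Big)^{1/p}\lesssim2^{ls}.
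\]
For $p\le1$, single cubes give $K_l\lesssim2^{ls}$. For $p>1$, the left-hand side is comparable to the $\ell^{p'}$ norm in \eqref{eq:index} restricted to the class, so $K_l\lesssim(l+1)^42^{ls}$. In both cases $s\ge s_p(w)$.

\emph{Step 4: part (i) for $s\le0$.} Assume (c). In view of \eqref{eq:lowhigh}, it suffices to note that
\[
\Big\|\sum_jU_j\Big\|_{\dot F^0_{p,q}(w)}\lesssim\Big\|\sum_jU_j\Big\|_{L^p(w)}\lesssim\norm b{L^p(w;\ell^1)}\lesssim\mathcal R .
\]
The last inequality is \eqref{eq:allr} if $m\ne0$, and follows from the Cauchy--Schwarz inequality if $m=0$ and $q=2$.

Conversely, assume the rule. Let $h_1,h_2\in\Ss$ have compact spectra. For large $j$, \eqref{eq:L} with $\sigma_m$, $f=e_jh_1$ and $g=\overline{e_j}h_2$ gives
\[
\norm{h_1h_2}{\dot F^s_{p,q}(w)}\lesssim2^{js}\norm{h_1}{L^{p_1}(w_1)}\norm{h_2}{L^{p_2}(w_2)}.
\]
This excludes $s<0$. Let $s=0$. The inequality extends to bounded $h_1,h_2$ with compact support: apply it to $S_kh_1,S_kh_2$, let $k\to\infty$, and use dominated convergence and Fatou's lemma. Now factor $h=h_1h_2$ with $|h_i|=|h|^{p/p_i}(w/w_i)^{1/p_i}$. Truncating and using Fatou's lemma again, we get
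\begin{equation}\label{eq:emb}
\norm h{\dot F^0_{p,q}(w)}\lesssim\norm h{L^p(w)}\qquad(h\in L^1).
\end{equation}

Since $\Psi(0)>0$, every $h\ge0$ supported in a cube $Q$ with center $x_0$ satisfies
\[
\sup_k|\Delta_kh(x)|\gtrsim(\ell(Q)+|x-x_0|)^{-n}\int h .
\]
If $p\le1$, taking $h=\one_Q$ in \eqref{eq:emb} gives $\int(\ell(Q)+|x-x_0|)^{-n}w(x)\,dx\lesssim\langle w\rangle_Q$. This fails as $Q$ shrinks to a Lebesgue point with $w(x_0)>0$. Hence $p>1$, and \eqref{eq:emb} gives $\langle h\rangle_Q^p\,w(Q)\lesssim\int_Qh^pw$, that is, $w\in A_p$.

Finally let $h=\phi\cdot(e_3+e_6+\dots+e_{3J})$. The summands involve disjoint sets of Littlewood--Paley pieces, so $\norm h{\dot F^0_{\rho,r}(v)}\approx J^{1/r}$ for $\rho<\infty$, $r\le\infty$ and $v\in A_\infty$. Thus \eqref{eq:emb} gives $J^{1/q}\lesssim J^{1/2}$, so $q\ge2$. If $m=0$, then $T_{\sigma_0}(h,\overline h)=J\phi^2$, and \eqref{eq:L} gives $J\lesssim J^{1/q+1/2}$, so $q\le2$.
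\end{proof}

\begin{remark}
The range in \eqref{eq:Nik} is exact among $s>0$. Indeed, \eqref{eq:Nik} and Lemma~\ref{lem:lower} with $W_j=2^{-js}\widetilde u_j$ give $\norm{\Hs u}X\lesssim\norm uX$ for finite adapted $u$ with bounded supports, and both parts of Lemma~\ref{lem:dyadicnec} apply.
\end{remark}

\section{Proofs of Theorems \ref{thm:KP}, \ref{thm:inh} and \ref{thm:scat}}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
Let $(w_1,w_2)\in A_{(p_1,p_2)}$. By \cite{LOPTT}, $w\in A_{2p}$, and Coifman--Meyer operators of order $0$ map $L^{p_1}(w_1)\times L^{p_2}(w_2)$ into $L^p(w)$, with norm controlled by finitely many of the constants $C_\mu$. Let $s>s_p(w)$ and write $fg=\sum_j\Delta_jf\,S_jg+\sum_jS_{j-1}f\,\Delta_jg$. By \eqref{eq:Nik} with $q=2$,
\[
\norm{D^s(fg)}{H^p(w)}\lesssim\norm{\{2^{js}\Delta_jf\,S_jg\}}{L^p(w;\ell^2)}+\norm{\{2^{js}S_{j-1}f\,\Delta_jg\}}{L^p(w;\ell^2)}.
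\]
A finite sum $\sum_j\pm2^{js}\Delta_jf\,S_jg$ equals $T_\sigma(D^sf,g)$ with
\[
\sigma=\sum_j\pm|2^{-j}\xi|^{-s}\widehat\Psi(2^{-j}\xi)\widehat\Phi(2^{-j}\eta).
\]
These multipliers are of order $0$, uniformly in the signs and the range of summation. Khintchine's inequality therefore bounds the first term by $C\norm{D^sf}{L^{p_1}(w_1)}\norm g{L^{p_2}(w_2)}$. The second term is symmetric. Since $D^s(fg)$ is bounded and continuous, its $L^p(w)$ norm is at most its $H^p(w)$ norm.

Conversely, let $w_i\in A_{p_i}$ and assume \eqref{eq:KP}. Given $u\in\V_j$ with bounded support, define $f,g$ by \eqref{eq:fg} and \eqref{eq:factor}. Then $W=fg\gtrsim u$ has spectrum in $\{|\xi|\le2^j\}$, and \eqref{eq:KP} and \eqref{eq:Peetre} give
\[
2^{-js}\norm{D^sW}{L^p(w)}+\|W^{[j]}\|_{L^p(w)}\lesssim\norm u{L^p(w)}.
\]
We have $2^{-js}D^sW=2^{jn}\kappa(2^j\cdot)*W$, where $\kappa=D^s\Phi$ is real and bounded. Away from the origin, the inverse Fourier transform of $|\xi|^s$ is $c_s|x|^{-n-s}$, with $c_s\ne0$ because $s\notin2\mathbb N$. That of $|\xi|^s(1-\widehat\Phi)$ decays rapidly at infinity. Hence, for suitable $C$ and $R_0$,
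\[
(1+|x|)^{-n-s}\le C\operatorname{sgn}(c_s)\,\kappa(x)+C\,\one_{\{|x|\le R_0\}}\qquad(x\in\rn).
\]
Since $W\ge0$, it follows that
\[
\sup_{l\ge0}2^{-ls}\E_{j-l}u(x)\lesssim\int\frac{2^{jn}W(y)}{(1+2^j|x-y|)^{n+s}}\,dy\lesssim2^{-js}|D^sW(x)|+W^{[j]}(x).
\]
Thus \eqref{eq:test} holds with $X=L^p(w;\ell^\infty)$, and Lemma~\ref{lem:dyadicnec}(a) gives $s>s_p(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inh}]
Set $\Delta_0=S_0$ and $\Delta_j=S_j=0$ for $j<0$, and index all sequences, and the sum defining $\sigma_m$, by $j\ge0$. The norms in $A^s_{p,q}(w)$ are then given by the same formula as before. The norm in $h^p(w)$ uses only $0<t\le1$, and $h^p(w)=F^0_{p,2}(w)$ by \cite{Qui}. Thus \eqref{eq:Hardy} and the bounds for the test functions hold with $h^{p_i}$. For $j=0$, the cutoff used for \eqref{eq:pieces} is taken equal to $1$ on a ball, which is allowed because $\sigma$ is smooth at the origin. The operator $\Hs$ now involves only cubes of side at most $1$, so \eqref{eq:Kl} is needed, and tested, only for $k\ge0$, where the best constant is $K_l^{\rm loc}$. The sums in \eqref{eq:test} and \eqref{eq:Datko} run over $0\le l\le j$, and the sequences $u^L$ already have only positive indices. With these conventions, the proof of Theorem~\ref{thm:suff}, Steps 1--3 above and the lemmas they use apply without further change.
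\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
Apart from the integrability of $\sigma\widehat f\,\widehat g$, the proof of Theorem~\ref{thm:suff} uses $\sigma$ only through \eqref{eq:pieces}. We verify these bounds with $m=-\gamma$. The bound for $U_j$ holds because $\sigma$ is smooth and homogeneous where $|\xi|\approx|\eta|$. For $V_j$ write
\[
\sigma=|\xi|^{-\gamma}-\sigma',\qquad\sigma'=|\xi|^{-\gamma}\frac{(|\eta|/|\xi|)^\gamma}{1+(|\eta|/|\xi|)^\gamma}.
\]
The term $|\xi|^{-\gamma}$ is handled as in Section~\ref{sec:decomp}. For $|\xi|\approx2^j$ and $|\eta|\approx2^k$ with $k\le j-3$,
\[
|\partial_\xi^\mu\partial_\eta^{\mu'}\sigma'|\lesssim2^{-j\gamma}2^{(k-j)\gamma}2^{-j|\mu|-k|\mu'|}.
\]
The same kernel estimate, now at the scales $2^{-j}$ and $2^{-k}$, gives
\[
|T_{\sigma'}(\Delta_jf,\Delta_kg)|\lesssim2^{-j\gamma}2^{(k-j)\gamma}f_j^*\,(\Delta_kg)^{[k]}\lesssim2^{-j\gamma}2^{(k-j)\gamma}f_j^*\,\fg .
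\]
Summing over $k\le j-3$ yields the bound for $V_j$. The bound for $V_j'$ is symmetric.
\end{proof}

\appendix
\section{}\label{sec:app}

Here we prove the two dyadic estimates stated in Section~\ref{sec:prelim}.

\begin{proof}[Proof of Lemma~\ref{lem:goodlambda}]
We may assume that the right-hand side is finite. The sequence $v=\Hs u$ is adapted and satisfies $v_k=u_k+2^{-s}\E_kv_{k+1}$. Put $a_k=v_k^q$. Then
\begin{equation}\label{eq:drift}
a_k\le c_k+\theta\,\E_ka_{k+1},\qquad a_{k+1}\le C_0a_k,
\end{equation}
with $c_k=C_1u_k^q$, $C_0=2^{(s+n)q}$ and some $\theta<1$. Indeed, for $q\le1$, subadditivity of $x\mapsto x^q$ gives this with $C_1=1$ and $\theta=2^{n(1-q)-sq}$. For $q>1$, convexity gives it with $C_1=(1-2^{-s})^{1-q}$ and $\theta=2^{-s}$. For $Q\in\D_k$, write $a_Q$ and $c_Q$ for the values of $a_k$ and $c_k$ on $Q$.

Fix $L\in\mathbb N$ and $\lambda,\delta>0$, and set
\[
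\Gamma=\sum_{|k|\le L}a_k,\qquad\Xi=\sum_kc_k+\sup_ka_k,\qquad Z=\{\Xi\le\delta\lambda\}.
\]
The set $\{\Gamma>\lambda\}$ is the disjoint union of the maximal cubes $Q_0\in\D_{k_0}$, $|k_0|\le L$, on which $\sum_{k=-L}^{k_0}a_k>\lambda$. Fix such a cube. Let $\mathcal G$ be the finite family of dyadic cubes $Q\subset Q_0$ of side at least $2^{-L}$ that meet $Z$. Any dyadic cube lying between a member of $\mathcal G$ and $Q_0$ belongs to $\mathcal G$. This has two consequences.

First, $\sum_{Q\in\mathcal G}c_Q\one_Q\le\delta\lambda$ everywhere: the members of $\mathcal G$ containing a given point all contain a common point of $Z$. Second, the children $R\notin\mathcal G$ of members of $\mathcal G$ are pairwise disjoint; they satisfy $a_R\le C_0\delta\lambda$ by \eqref{eq:drift}, since $a_Q\le\delta\lambda$ for $Q\in\mathcal G$. Multiplying the first inequality in \eqref{eq:drift} by $|Q|$ and summing over $\mathcal G$, we get
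\[
\Sigma:=\sum_{Q\in\mathcal G}a_Q|Q|\le\delta\lambda|Q_0|+\theta\,\Sigma+C_0\delta\lambda|Q_0|.
\]
Hence $\Sigma\lesssim\delta\lambda|Q_0|$.

By the maximality of $Q_0$, we have $\sum_{Q\in\mathcal G}a_Q\one_Q>\lambda$ on $Q_0\cap Z\cap\{\Gamma>2\lambda\}$. So this set has Lebesgue measure at most $C\delta|Q_0|$. By \eqref{eq:Ainf} and summation over $Q_0$,
\[
w(\{\Gamma>2\lambda,\ \Xi\le\delta\lambda\})\le C\delta^\varepsilon w(\{\Gamma>\lambda\}).
\]
Since $\Gamma\le(2L+1)\Xi$, the norm $\norm\Gamma{L^{p/q}(w)}$ is finite. Integrating against $\lambda^{p/q-1}d\lambda$ with $\delta$ small gives $\norm\Gamma{L^{p/q}(w)}\lesssim\norm\Xi{L^{p/q}(w)}$, uniformly in $L$. Letting $L\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
Let $u_j=\E_jb_j$. Then $u$ is adapted, $u_j\approx b_j$ and $\Hs u=\Hs b$.

(a) By \eqref{eq:Kl}, $\norm{\{\E_ku_{k+l}\}_k}{\ell^q(L^p(w))}\le K_l\norm u{\ell^q(L^p(w))}$. Since $2^{-ls}K_l$ decays geometrically, we can sum over $l$.

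(b) By \eqref{eq:cont}, there is $r<p$ with $s_r(w)<s$. Let $\M^d_w$ be the dyadic maximal operator with respect to $w\,dx$. The first inequality in \eqref{eq:Kl}, with exponent $r$, gives
\[
\sup_k(\Hs u)_k\le\sum_{l\ge0}2^{-ls}K_l(r,w)\,\Big(\M^d_w\big(\sup_ju_j^r\big)\Big)^{1/r}.
\]
The series converges, and $\M_w^d$ is bounded on $L^{p/r}(w)$. This proves (b) for $q=\infty$. For $q<\infty$, combine this case with Lemma~\ref{lem:goodlambda}.

(c) Decreasing $q$ only strengthens the claim, so assume $q<p$. Choose $0<\theta<1$ with $(1-\theta)s_p(w)+2N\theta<s$. Define $r\in(0,q)$ by $1/q=(1-\theta)/p+\theta/r$. By H\"older's inequality, \eqref{eq:Kl} and \eqref{eq:reg},
\begin{align*}
\norm{\{\E_kb_{k+l}\}_k}{L^p(w;\ell^q)}&\le\norm{\{\E_kb_{k+l}\}_k}{L^p(w;\ell^p)}^{1-\theta}\norm{\{\E_kb_{k+l}\}_k}{L^p(w;\ell^r)}^{\theta}\\
&\lesssim K_l^{1-\theta}\,2^{2Nl\theta}\norm b{L^p(w;\ell^r)}.
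\end{align*}
After multiplication by $2^{-ls}$ the constants decay geometrically, and we sum over $l$.
\end{proof}

\end{document}
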